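\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Mat}{{\rm Mat}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ep}{\epsilon}
\newcommand{\cocycles}{\mathcal{C}}
\newcommand{\rates}{\mathscr{I}}
\newcommand{\An}[1]{A^{(#1)}}
\newcommand{\Bn}[1]{B^{(#1)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the abstract continuity theorem]{A short proof of the abstract continuity theorem of the Lyapunov exponents}
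\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the abstract continuity theorem of P.~Duarte and S.~Klein, which derives the continuity of the Lyapunov exponents of linear cocycles, together with a modulus of continuity, from uniform large deviation type (LDT) estimates. An elementary inequality for four matrices takes the place of the Avalanche Principle for long products, and the induction consists in doubling the scale. The argument is run on truncated finite scale exponents. As a result, it needs no uniform $L^p$ bound, and the modulus of continuity is given by the LDT rate itself instead of its power $1-1/p$.
\end{abstract}

\maketitle

\section{Definitions, hypotheses and statement}\label{sec:setup}

Fix an ergodic measure preserving transformation $T$ of a probability space $(X,\mathscr{F},\mu)$. By a \emph{cocycle} we mean a measurable, essentially bounded function $A\colon X\to\Mat_m(\R)$. We write
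$$\An{n}(x):=A(T^{n-1}x)\cdots A(Tx)\,A(x).$$
Essential bounds may be assumed to hold along the whole forward orbit of almost every point, and null sets will be ignored.

Let $\norm{g}=s_1(g)\ge\dots\ge s_m(g)$ be the singular values of a matrix $g$, so that $\norm{\wedge_k g}=s_1(g)\cdots s_k(g)$. The only result from ergodic theory needed in the proof is the theorem of Furstenberg and Kesten \cite{FK,Kingman}, applied to the exterior powers of $A$. It says that the limits
$$L_k(A):=\lim_{n\to\infty}\frac1n\log s_k\bigl(\An{n}(x)\bigr)\in[-\infty,\infty),\qquad 1\le k\le m,$$
exist and are constant almost everywhere. These are the \emph{Lyapunov exponents} of $A$. We set $s_{m+1}:=0$, $L_{m+1}:=-\infty$, $\Lambda_0:=0$ and
$$\Lambda_k(A):=L_1(A)+\dots+L_k(A)=L_1(\wedge_kA).$$
Since $L_2(\wedge_kA)=\Lambda_{k-1}(A)+L_{k+1}(A)$, we have
\begin{equation}\label{eq:gap}
L_k(A)>L_{k+1}(A)\quad\Longrightarrow\quad L_1(\wedge_kA)>L_2(\wedge_kA).
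\end{equation}

The framework recalled in the next two subsections is that of Duarte and Klein \cite{DK} (see also \cite[Chapter 3]{DK-book}).

\subsection{Spaces of cocycles and observables}

\begin{definition}
A \emph{space of cocycles} is a family $\cocycles=\bigcup_m\cocycles_m$, where $\cocycles_m$ is a set of $\Mat_m(\R)$-valued cocycles carrying a metric with $\dist(A,B)\ge\norm{A-B}_{L^\infty}$. For $1\le k\le m$, the map $\wedge_k$ is required to send $\cocycles_m$ into $\cocycles_{\binom mk}$ and to be locally Lipschitz.
\end{definition}

If $B_1,B_2\in\cocycles_m$ are bounded in norm by $H$, a telescoping sum gives
\begin{equation}\label{eq:telescope}
\norm{\Bn{n}_1-\Bn{n}_2}_{L^\infty}\le n\,H^{n-1}\,\dist(B_1,B_2).
\end{equation}

Let $\Xi$ be a set of integrable functions $\xi\colon X\to\R$, called \emph{observables}. Denote by $\mathscr{F}_N(A)$ the algebra generated by the sets $\{\norm{\An{n}}\le c\}$ and $\{\norm{\An{n}}\ge c\}$, where $n\le N$ and $c\ge0$.

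\begin{definition}
The set $\Xi$ is \emph{compatible} with $A$ if, given $N\in\N$, $E\in\mathscr{F}_N(A)$ and $\ep>0$, some $\xi\in\Xi$ satisfies $\mathbf{1}_E\le\xi$ and $\int\xi\,d\mu\le\mu(E)+\ep$.
\end{definition}

\subsection{Deviation estimates}

Exceptional sets are measured by a convex cone $\rates$ of continuous, strictly decreasing functions $\iota\colon(0,\infty)\to(0,\infty)$. Each $\iota\in\rates$ is assumed to satisfy, as $t\to\infty$,
$$\log t\lesssim\log\frac1{\iota(t)}\lesssim t\qquad\text{and}\qquad\limsup\frac{\phi(2t)}{\phi(t)}<2,$$
where $\phi$ is the inverse of $\psi(t):=t\,\iota(t)^{-1/2}$. We use these conditions in the following form: there are $K>0$ and $\rho<1$, depending on $\iota$, such that
\begin{equation}\label{eq:rates}
\iota(t)\ge e^{-Kt}\quad\text{and}\quad\iota(2t)\le\rho\,\iota(t)\qquad\text{for all large }t.
\end{equation}
To see the second inequality, take $a<2$ with $\phi(2y)\le a\,\phi(y)$ for large $y$. Putting $y=\psi(t)$ and applying $\psi$ gives $2\psi(t)\le\psi(at)$, that is, $\iota(at)\le(a/2)^2\iota(t)$. Finally, $\iota(2t)\le\iota(at)$.

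\begin{definition}\label{def:base}
An observable $\xi$ satisfies a \emph{base-LDT} if to each $\ep>0$ there correspond $n_0\in\N$ and $\iota\in\rates$ with
$$\mu\Bigl\{\,\Bigl|\frac1n\sum_{j=0}^{n-1}\xi\circ T^j-\int\xi\,d\mu\Bigr|>\ep\Bigr\}<\iota(n)\qquad\text{for }n\ge n_0.$$
\end{definition}

\begin{definition}\label{def:fiber}
A cocycle $A\in\cocycles_m$ satisfies a \emph{uniform fiber-LDT} if to each $\ep>0$ there correspond $\delta>0$, $n_0\in\N$ and $\iota\in\rates$ with the following property. Whenever $\dist(B,A)<\delta$ and $n\ge n_0$, the mean $L_1^{(n)}(B):=\int\frac1n\log\norm{\Bn{n}}\,d\mu$ is finite and
$$\mu\Bigl\{\,\Bigl|\frac1n\log\norm{\Bn{n}}-L_1^{(n)}(B)\Bigr|>\ep\Bigr\}<\iota(n).$$
\end{definition}

In \cite{DK} the size of the deviations is a sequence $\ep_n\le\ep$. Estimates of that kind imply the ones above.

\subsection{An inequality for four matrices}

The next lemma contains all the linear algebra in the proof. It is a form of the Avalanche Principle (AP) of Goldstein and Schlag \cite{GS} for four factors, a case in which no hypotheses are needed.

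\begin{lemma}\label{lem:four}
For all $g_0,g_1,g_2,g_3\in\Mat_m(\R)$,
\begin{multline*}
\Bigl|\,\norm{g_3g_2g_1g_0}\,\norm{g_2}\,\norm{g_1}-\norm{g_3g_2}\,\norm{g_2g_1}\,\norm{g_1g_0}\,\Bigr|\\
\le3\,\norm{g_3}\,\norm{g_0}\,\bigl(\norm{\wedge_2g_2}\,\norm{g_1}^2+\norm{g_2}^2\,\norm{\wedge_2g_1}\bigr).
\end{multline*}
\end{lemma}

\begin{proof}
By homogeneity, assume that $\norm{g_i}=1$ for all $i$. For $i=1,2$, the singular value decomposition provides unit vectors $v_i,w_i$ such that $\hat g_i:=v_iw_i^{\top}$ satisfies $\norm{g_i-\hat g_i}=s_2(g_i)=\norm{\wedge_2g_i}$. Then
$$\norm{g_3\hat g_2\hat g_1g_0}=\norm{g_3v_2}\,\abs{w_2^{\top}v_1}\,\norm{g_0^{\top}w_1}=\norm{g_3\hat g_2}\,\norm{\hat g_2\hat g_1}\,\norm{\hat g_1g_0}.$$
All matrices here have norm at most $1$. Hence replacing $\hat g_1,\hat g_2$ by $g_1,g_2$ changes the left hand side by at most $\sigma:=\norm{\wedge_2g_1}+\norm{\wedge_2g_2}$, and the right hand side by at most $2\sigma$.
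\end{proof}

\subsection{The continuity theorem}

\begin{theorem}\label{thm:main}
Let $\cocycles$, $\Xi$ and $\rates$ be as above, and suppose that:
\begin{enumerate}
\item[(H1)] $\Xi$ is compatible with each $A\in\cocycles$;
\item[(H2)] each $\xi\in\Xi$ satisfies a base-LDT;
\item[(H3)] each $A\in\cocycles$ with $L_1(A)>L_2(A)$ satisfies a uniform fiber-LDT.
\end{enumerate}
Then $L_k\colon\cocycles_m\to[-\infty,\infty)$ is continuous for all $1\le k\le m$.

If moreover $A\in\cocycles_m$ and $L_k(A)>L_{k+1}(A)$, then there are $c>0$ and $\iota\in\rates$ such that, for all distinct $B_1,B_2$ in a neighborhood of $A$,
\begin{equation}\label{eq:modulus}
\abs{\Lambda_k(B_1)-\Lambda_k(B_2)}\le\iota\Bigl(c\log\frac1{\dist(B_1,B_2)}\Bigr).
\end{equation}
\end{theorem}

The theorem of Duarte and Klein \cite[Theorem 1.1]{DK} has one more hypothesis. For some $1<p\le\infty$, every $A$ with $L_1(A)>-\infty$ must be \emph{uniformly $L^p$-bounded}:
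\begin{equation}\label{eq:Lp}
\sup_{\dist(B,A)<\delta}\ \sup_{n\ge1}\ \Bigl\|\frac1n\log\norm{\Bn{n}}\Bigr\|_{L^p}<\infty\qquad\text{for some }\delta>0.
\end{equation}
In particular, the means in Definition~\ref{def:fiber} are finite in their setting. Their conclusion is the continuity of all exponents, together with \eqref{eq:modulus} with the right hand side raised to the power $1-1/p$. As that side is less than $1$ near $A$, Theorem~\ref{thm:main} contains their result for every $p$. Under our convention for $L_{m+1}$, hypothesis (H3) includes scalar cocycles. The other possible reading is covered by Remark~\ref{rem:scalar}.

The proof occupies the remaining sections, in which (H1)--(H3) are in force. Section~\ref{sec:usc} bounds the growth of nearby cocycles from above. Section~\ref{sec:finite} introduces the truncated finite scale exponents $\ell_n$. In Section~\ref{sec:step} we show that $2\ell_{2n}-\ell_n$ barely changes when $n$ is doubled. Iterating this gives continuity (Section~\ref{sec:cont}) and the modulus of continuity (Section~\ref{sec:modulus}).

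The idea of combining LDT estimates with the AP in order to approximate $L_1$ by $2L_1^{(2n)}-L_1^{(n)}$ is due to Goldstein and Schlag \cite{GS}. It was extended to higher dimensions by Schlag \cite{Schlag} and by Duarte and Klein, and to groups of isometries by Sampaio \cite{Sampaio}. In the version of \cite{DK}, a large number $q$ of blocks is multiplied at each step, and a boundary term of order $1/q$ is treated as an error. This calls for the AP for long products, which has a proof of its own \cite{DK-AP}, for rapidly growing scales, and for overlapping intervals of scales to fill the gaps between them. The main point of difference here is that we take $q=4$ and keep the boundary term. The resulting relation telescopes along the scales $N,2N,4N,\dots$, and no other scales are ever needed.

The closest precedent we know for this step is in the work of Bourgain and Jitomirskaya \cite{BJ} on Schr\"odinger cocycles. Their Lemma~6 states the averaged AP with the boundary term, for a general number of blocks, and their Lemma~5 obtains the AP for long products by iterating it for short ones. Expansion along top singular directions, as in Lemma~\ref{lem:four}, also underlies the proof of the AP in \cite{Schlag}. From \cite{DK} we keep the idea of controlling $\wedge_2\Bn{n}$ through the base-LDT. Truncation of $\frac1n\log\norm{\Bn{n}}$ from below appears in \cite{DK-sing}, where it serves to prove LDT estimates.

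\section{Upper semicontinuity with a deviation bound}\label{sec:usc}

Hypotheses (H1) and (H2) enter only through the following upper bound, which corresponds to \cite[Proposition 2.1]{DK}. It was proved there with a stopping time. We use instead the standard device of cutting the orbit into blocks of one fixed length, which handles finite and infinite exponents together.

\begin{proposition}[uniform upper bound]\label{prop:usc}
Let $A\in\cocycles_m$ and let $t>L_1(A)$ be real. There are $\delta>0$, $n_0\in\N$ and $\iota\in\rates$ such that
$$\mu\bigl\{\norm{\Bn{n}}>e^{tn}\bigr\}<\iota(n)\qquad\text{whenever }\dist(B,A)<\delta\text{ and }n\ge n_0.$$
In particular, $L_1(B)\le t$ for these $B$. Thus $L_1$, and with it each $\Lambda_k$, is upper semicontinuous.
\end{proposition}

\begin{proof}
Choose $L_1(A)<r<s<t$ and $M>0$ with $\norm{A}_{L^\infty}+1\le e^{s+M}$. Put $\eta:=(t-s)/(4M)$. By the Furstenberg--Kesten theorem there is $N$ for which
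$$E:=\{\norm{\An{N}}\ge e^{rN}\}\in\mathscr{F}_N(A)$$
has measure less than $\eta$. By \eqref{eq:telescope}, if $\delta$ is small and $\dist(B,A)<\delta$, then $\norm{B}\le e^{s+M}$ on $X$ and $\norm{\Bn{N}}\le e^{sN}$ outside $E$.

Given $x$ and $n$, let $S$ be the number of times $j\in[0,n)$ with $T^jx\in E$. Some residue class modulo $N$ contains at most $S/N$ of these times. Split $[0,n)$ into blocks of length $N$ that start in this class, and at most two shorter blocks at the ends. The short blocks, together with the full blocks starting at a visit to $E$, have total length at most $S+2N$. Each remaining block contributes a factor of norm at most $e^{sN}$. Therefore
$$\log\norm{\Bn{n}(x)}\le sn+M(S+2N).$$

By (H1) there is $\xi\in\Xi$ with $\mathbf{1}_E\le\xi$ and $\int\xi\,d\mu\le2\eta$. By (H2), for large $n$ we have $S\le\sum_{j<n}\xi(T^jx)\le3\eta n$ outside a set of measure less than $\iota(n)$. If also $2N\le\eta n$, the bound above is then at most $(s+4M\eta)\,n=tn$.

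For the last assertions, note that $L_1(B)>t$ would force $\mu\{\norm{\Bn{n}}>e^{tn}\}\to1$, and that $\Lambda_k=L_1\circ\wedge_k$.
\end{proof}

\section{Truncated finite scale exponents}\label{sec:finite}

The means $L_1^{(n)}(B)$ are sensitive to the small sets on which $\Bn{n}$ nearly vanishes. Cutting the integrand off from below removes this difficulty.

From now on, unless otherwise stated, $A\in\cocycles_m$ is a fixed cocycle with $L:=L_1(A)>L_2(A)$. Choose $M\ge1$ with $\norm{A}_{L^\infty}+1\le e^{L+M}$. For $\dist(B,A)<1$ define
$$u_n^B(x):=\max\Bigl\{\frac1n\log\norm{\Bn{n}(x)}-L,\,-1\Bigr\},\qquad\ell_n(B):=\int u_n^B\,d\mu .$$
Then $\abs{u_n^B}\le M$, so by bounded convergence
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\ell_n(B)=\max\{L_1(B)-L,\,-1\}.
\end{equation}

\begin{lemma}[finite scale continuity]\label{lem:lip}
If $B_1,B_2$ are at distance less than $1$ from $A$, then for all $n\ge1$,
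$$\abs{\ell_n(B_1)-\ell_n(B_2)}\le e^{2Mn}\,\dist(B_1,B_2).$$
\end{lemma}

\begin{proof}
The function $y\mapsto\log\max\{y,e^{(L-1)n}\}$ has Lipschitz constant $e^{(1-L)n}$. Combining this with \eqref{eq:telescope} for $H=e^{L+M}\ge1$, we get
$$\abs{u_n^{B_1}-u_n^{B_2}}\le e^{(1-L)n}\,e^{(L+M)n}\,\dist(B_1,B_2)\le e^{2Mn}\,\dist(B_1,B_2).\qedhere$$
\end{proof}

Next, fix any $\ep>0$ small enough that
\begin{equation}\label{eq:eps}
41\,\ep<\min\{1,\;L-L_2(A)\}.
\end{equation}

\begin{lemma}[concentration and gap]\label{lem:good}
There are $\delta_0\in(0,1)$, $n_0\in\N$ and $\iota\in\rates$ such that, if $\dist(B,A)<\delta_0$ and $n\ge n_0$, then outside a set of measure less than $\iota(n)$,
$$\abs{u_n^B-\ell_n(B)}\le3\ep\qquad\text{and}\qquad\norm{\wedge_2\Bn{n}}\le e^{(2L-41\ep)n}.$$
\end{lemma}

\begin{proof}
Let $z:=\max\{L_1^{(n)}(B)-L,-1\}\in[-1,M]$. By (H3), for $B$ near $A$ and $n$ large, $\abs{u_n^B-z}\le\ep$ outside a set of measure less than $\iota_1(n)$, where $\iota_1\in\rates$. Integrating, $\abs{\ell_n(B)-z}\le\ep+2M\iota_1(n)\le2\ep$ for large $n$. This gives the first inequality.

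The second is trivial if $m=1$. Otherwise $L_1(\wedge_2A)<2L-41\ep$ by \eqref{eq:eps}, and $\wedge_2$ is continuous. So the inequality follows from Proposition~\ref{prop:usc} applied to $\wedge_2A$, with some rate $\iota_2\in\rates$. Take $\iota:=\iota_1+\iota_2$.
\end{proof}

We keep these $\delta_0$, $n_0$ and $\iota$, and increase $n_0$ so that $12\,e^{-\ep n_0}\le1$.

\section{The doubling step}\label{sec:step}

We now apply Lemma~\ref{lem:four} to four consecutive blocks of length $n$ and integrate. The outcome is best expressed in terms of
$$\lambda_n(B):=2\,\ell_{2n}(B)-\ell_n(B).$$

\begin{proposition}[doubling step]\label{prop:step}
Let $\dist(B,A)<\delta_0$ and $n\ge n_0$. If $\abs{\ell_n(B)}\le\ep$ and $\abs{\ell_{2n}(B)}\le\ep$, then
$$\abs{\lambda_{2n}(B)-\lambda_n(B)}\le\theta(n):=6\,e^{-\ep n}+42\,M\,\iota(n).$$
\end{proposition}

\begin{proof}
We omit $B$ from the notations $u_n$, $\ell_n$, $\lambda_n$. Let
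$$g_i:=e^{-Ln}\,\Bn{n}(T^{in}x),\qquad 0\le i\le3.$$
Apply Lemma~\ref{lem:good} at scale $n$ to the four points $T^{in}x$, and at scale $2n$ to the first three of them. This excludes a set of $x$ of measure less than $7\iota(n)$. For any other $x$, the seven corresponding values of $u_n$ and $u_{2n}$ lie in $[-4\ep,4\ep]$. Since $4\ep<1$, they are not affected by the truncation, and so
$$\bigl|\log\norm{g_i}\bigr|\le4\ep n,\qquad\bigl|\log\norm{g_{i+1}g_i}\bigr|\le8\ep n,\qquad\norm{\wedge_2g_i}\le e^{-41\ep n}.$$
Put
$$Q:=\frac{\norm{g_3g_2g_1g_0}\,\norm{g_2}\,\norm{g_1}}{\norm{g_3g_2}\,\norm{g_2g_1}\,\norm{g_1g_0}}.$$
The right hand side in Lemma~\ref{lem:four} is at most $6\,e^{(16-41)\ep n}$, and the denominator of $Q$ is at least $e^{-24\ep n}$. Hence $\abs{Q-1}\le6\,e^{-\ep n}\le\frac12$, and
$$\abs{\log Q}\le12\,e^{-\ep n}\le1.$$
It follows that $\log\norm{g_3g_2g_1g_0}\ge-1-32\ep n>-4n$, so the truncation does not affect $u_{4n}(x)$ either. Consequently $\frac1{2n}\log Q$ is equal to
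$$D(x):=2\,u_{4n}(x)+\frac12\sum_{i=1}^2u_n(T^{in}x)-\sum_{i=0}^2u_{2n}(T^{in}x).$$

Thus $\abs{D}\le6\,e^{-\ep n}$ outside a set of measure less than $7\iota(n)$, while $\abs{D}\le6M$ on all of $X$. To finish, observe that by the invariance of $\mu$,
$$\int D\,d\mu=2\ell_{4n}+\ell_n-3\ell_{2n}=\lambda_{2n}-\lambda_n.\qedhere$$
\end{proof}

The errors are summable along doubling scales. Indeed, by \eqref{eq:rates} we have $\theta(2n)\le\max\{\rho,\frac12\}\,\theta(n)$ for large $n$, so there is a constant $C$ such that
\begin{equation}\label{eq:tail}
\Theta(n):=\sum_{j\ge0}\theta(2^jn)\le C\,\theta(n)\qquad\text{for all large }n.
\end{equation}

\section{Continuity of all exponents}\label{sec:cont}

The doubling step reproduces its own hypothesis, because $\ell_{2n}$ is the average of $\ell_n$ and $\lambda_n$.

\begin{proposition}[convergence along doubling scales]\label{prop:iterate}
There are $N\in\N$ and $\delta>0$ such that, whenever $\dist(B,A)<\delta$, we have $\abs{L_1(B)-L}\le\ep$ and
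\begin{equation}\label{eq:speed}
\abs{L_1(B)-L-\lambda_n(B)}\le\Theta(n)\qquad\text{for }n=N,\,2N,\,4N,\dots
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:limit}, $\ell_n(A)\to0$, and by \eqref{eq:tail}, $\Theta(n)\to0$. Choose $N\ge n_0$ such that $\Theta(N)\le\ep/2$ and both $\abs{\ell_N(A)}$ and $\abs{\ell_{2N}(A)}$ are less than $\ep/6$. By Lemma~\ref{lem:lip}, the last two bounds remain true for all $B$ within some distance $\delta\le\delta_0$ of $A$. Fix such a $B$ and omit it from the notation. Then $\abs{\lambda_N}\le\ep/2$.

We claim that $\abs{\ell_n}\le\ep$ at all the scales $n=2^jN$. This holds at the first two. Suppose that it holds at $N,2N,\dots,2n$. Proposition~\ref{prop:step} then applies at $N,2N,\dots,n$, and gives $\abs{\lambda_{2n}}\le\abs{\lambda_N}+\Theta(N)\le\ep$. Therefore
$$\abs{\ell_{4n}}=\tfrac12\,\abs{\ell_{2n}+\lambda_{2n}}\le\ep,$$
which proves the claim.

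As $\ep<1$, the limit in \eqref{eq:limit} is not $-1$. So it equals $L_1(B)-L$, and it lies in $[-\ep,\ep]$. The sequence $\lambda_n$ has the same limit. Summing the estimate of Proposition~\ref{prop:step} over the scales $n,2n,4n,\dots$ gives \eqref{eq:speed}.
\end{proof}

Since $\ep$ can be taken arbitrarily small, $L_1$ is continuous at $A$. In view of \eqref{eq:gap}, each $\Lambda_k$ is therefore finite near, and continuous at, every cocycle with $L_k>L_{k+1}$. As in \cite{DK}, the individual exponents are recovered from these sums.

\begin{corollary}\label{cor:all}
For $1\le k\le m$, the function $L_k\colon\cocycles_m\to[-\infty,\infty)$ is continuous.
\end{corollary}

\begin{proof}
Here $A\in\cocycles_m$ is arbitrary. Let $\{i+1,\dots,j\}$ be the set of indices in $\{1,\dots,m\}$ at which the exponent of $A$ equals $L_k(A)$. Either $i=0$ or $L_i(A)>L_{i+1}(A)$, so $\Lambda_i$ is finite near $A$ and continuous at $A$. Because the exponents are ordered,
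$$L_k(B)\le\frac{\Lambda_k(B)-\Lambda_i(B)}{k-i}$$
for $B$ near $A$, with equality at $B=A$. The right hand side is upper semicontinuous at $A$ by Proposition~\ref{prop:usc}, hence so is $L_k$. This settles the case $L_k(A)=-\infty$.

If $L_k(A)$ is finite, then $L_j(A)>L_{j+1}(A)$, so $\Lambda_j$ is finite near $A$ and continuous at $A$. Then $\Lambda_{k-1}$ is also finite near $A$, and
$$L_k(B)\ge\frac{\Lambda_j(B)-\Lambda_{k-1}(B)}{j-k+1},$$
again with equality at $B=A$. This right hand side is lower semicontinuous at $A$, hence so is $L_k$.
\end{proof}

\begin{remark}\label{rem:scalar}
One may prefer to leave $L_{m+1}$ undefined, so that (H3) says nothing about scalar cocycles and \eqref{eq:modulus} concerns only $k<m$. Corollary~\ref{cor:all} then still holds under the assumption \eqref{eq:Lp} of \cite{DK}. The only fact to be reproved is the continuity of $\Lambda_m=L_1\circ\wedge_m$ where it is finite. For a scalar cocycle $b$, Birkhoff's theorem gives $L_1(b)=\int\log\abs{b}\,d\mu$. Suppose that $\norm{\log\abs{b}}_{L^p}\le C$ on an open set of such cocycles, where we may assume $1<p<\infty$. On that set, for $t>0$,
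$$0\le\int\max\{\log\abs{b},-t\}\,d\mu-L_1(b)\le C^p\,t^{1-p}.$$
So $L_1$ is a uniform limit of Lipschitz functions there.
\end{remark}

\section{The modulus of continuity}\label{sec:modulus}

It remains to balance \eqref{eq:speed} against Lemma~\ref{lem:lip}. The best scale is of order $\log(1/h)$, where $h$ is the distance between the two cocycles. Missing it by a factor of $2$ affects only the constant $c$, which is why doubling scales are enough.

\begin{proof}[Proof of \eqref{eq:modulus}]
First let $k=1$. Fix one $\ep$ satisfying \eqref{eq:eps}, and take $N$ and $\delta$ from Proposition~\ref{prop:iterate}. Let $B_1,B_2$ be distinct cocycles within distance $\delta$ of $A$, and put $h:=\dist(B_1,B_2)<2\delta$. By \eqref{eq:speed} and Lemma~\ref{lem:lip}, for every $n=2^jN$,
$$\abs{L_1(B_1)-L_1(B_2)}\le2\,\Theta(n)+3\,e^{4Mn}h.$$
Take the largest such $n$ with $e^{5Mn}h\le1$. After decreasing $\delta$, this $n$ exists and is as large as we wish. It satisfies
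$$n>\frac1{10M}\log\frac1h\qquad\text{and}\qquad e^{4Mn}h\le e^{-Mn}\le e^{-\ep n}.$$
With $\gamma:=\min\{1,\ep/K\}$, both $\iota(n)$ and $e^{-\ep n}$ are at most $\iota(\gamma n)$, by monotonicity and \eqref{eq:rates}. Using \eqref{eq:tail}, we obtain a constant $C'$ independent of $B_1,B_2$ such that
$$\abs{L_1(B_1)-L_1(B_2)}\le C'\,\iota(\gamma n)\le C'\,\iota\Bigl(\frac{\gamma}{10M}\log\frac1h\Bigr).$$
Since $C'\iota\in\rates$, this is \eqref{eq:modulus} for $k=1$.

For general $k$, apply this case to $\wedge_kA$, as \eqref{eq:gap} allows. The map $\wedge_k$ is locally Lipschitz, so $\dist(\wedge_kB_1,\wedge_kB_2)\le h^{1/2}$ when $B_1,B_2$ are close enough to $A$. Thus \eqref{eq:modulus} holds with $c/2$ in place of $c$.
\end{proof}

Together with Corollary~\ref{cor:all}, this completes the proof of Theorem~\ref{thm:main}.

\end{document}
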